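# A compiler back-end proved correct in two simulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Leroy's theorem that an optimizing back-end from Cminor to PowerPC assembly code preserves the behaviors of programs that do not go wrong. The original proof uses seven intermediate semantics and eleven simulations. Ours uses one intermediate semantics and two simulations. Register allocation, tunneling, linearization, spilling, frame layout and code emission are verified together, by relating each function activation to the machine state in which it was entered.

## 1 Introduction

How much proof does a correct compiler need? The reference answer is Leroy's verification of the Compcert back-end [15]. That compiler translates Cminor, a language with unstructured jumps, function pointers, tail calls and addressable stack data, to PowerPC assembly code. It performs instruction selection, constant propagation, common subexpression elimination, dead code elimination, register allocation with coalescing, and branch tunneling.

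The proof follows the passes. Each intermediate language receives a semantics, and each pass receives a simulation, with its own relation between call stacks. Some of these semantics must predict the work of later passes, such as the saving of registers or the choice of return addresses. Later versions of Compcert merge some passes but keep this architecture (section 10).

Most of this structure can be removed, for three reasons.

1. The semantics of Cminor already describes a finite control-flow graph. Translation to the register transfer language RTL only has to transcribe it.
2. Constant propagation and common subexpression elimination leave the sequence of RTL states unchanged. They need no simulation relation.
3. The six remaining passes expand instructions one at a time, so their composition does too. It can be verified directly, provided that pending calls are described by what they expect from the callee, without reference to their layout in memory. This expectation refers to the machine state at the callee's entry. That state is fixed, so the expectation need not be re-established while the callee runs.

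The third point is the main contribution.

| | Leroy [15] | This article |
|---|---|---|
| Semantics between source and target | 7 | 1 |
| Simulations | 11 | 2 |
| Type preservation theorem for machine-level code | needed | not needed |

We keep the source language, the target language, the optimizations and the statement of [15], including divergence. No correctness result from [15] or elsewhere is assumed. The proof is on paper, and concerns the algorithms, not the text of their Coq implementation. Where [15] leaves definitions to its Coq sources, notably those of operators and instructions, we state the ones we use. Our back-end arranges its work differently in two respects: its graphs contain extra no-ops, which tunneling removes, and it merges the moves at each call, entry and exit into one parallel move.

Sections 2 to 4 give the statement and the source semantics. Sections 5 and 6 translate to RTL and optimize it. Sections 7 and 8 define the target and prove the second simulation. Sections 9 to 11 discuss the result and earlier work.

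## 2 General framework

### 2.1 Semantic preservation

A program defines a transition system with an initial state and final states. A final state carries an exit code and has no successor. A step is either silent or labeled with an *event*, which records the name, arguments and result of an external call.

A *run* is a maximal sequence of steps from the initial state, and its trace is the sequence of its events. The behavior of a run with trace t is:

- converges(t, n) if it ends in a final state with code n;
- diverges(t) if it is infinite;
- goeswrong(t) otherwise.

We write P ⇓ B if some run of P has behavior B, and Wrong for the set of behaviors of the third kind. The coinductive definition in [15] also lets a diverging run have any extension of its trace. We always produce runs with exactly the same trace, so our results hold under both readings.

Let Comp be the back-end of sections 5 to 8, with any choice of its heuristics.

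**Theorem 1.** *If Comp(P) = OK(P′), P ⇓ B and B ∉ Wrong, then P′ ⇓ B.*

### 2.2 Simulations

We use the usual criterion, in the following form.

**Lemma 2.** *Let ∼ₙ, for n ∈ ℕ, be relations between the states of two programs, and let ∼ be their union. Assume that the initial states are related, and that a state related to a final source state is final with the same code. Assume also that whenever S ∼ₙ Y and S steps to S′, one of the following holds:*

1. *Y reaches some Y′ in one or more steps with the same trace, and S′ ∼ Y′;*
2. *the step is silent, and S′ ∼ₙ′ Y for some n′ < n.*

*Then every behavior of the first program outside Wrong is a behavior of the second.*

*Proof.* Follow a run of the first program and concatenate the matching steps. The traces agree. If the run ends in a final state, so does its image. If it is infinite, so is its image, because case 2 cannot occur infinitely many times in succession. ∎

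## 3 Infrastructure

### 3.1 Values and operators

A value is int(n), float(x), ptr(b, δ) or undef. Here b is a memory block. Integers and offsets are taken modulo 2³², and offsets are read as signed. Integers and pointers have type int, floats have type float, and undef has both types. We write v ≤ w if v = w or v = undef. Pointers and nonzero integers are *true*, and int(0) is *false*.

An *operator* is a partial function with fixed argument and result types. It is undefined if an argument is undef or has the wrong type. The operators of Cminor are:

- literals, addrsymbol(id), and addrstack(δ), which denotes ptr(σ, δ) for the current stack block σ;
- the usual integer and floating-point operations and comparisons, listed in figure 2;
- the loads load_κ, which are the only operators that depend on memory.

Division requires a nonzero divisor, and the remainder is x − (x/y)·y. Shift amounts must lie in [0, 32). An integer can be added to or subtracted from a pointer. Pointers into the same block can be subtracted and compared. A pointer compares unequal to int(0) and to pointers into other blocks.

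### 3.2 Memory

The following is a concrete presentation of the model in [15, §3.2]. A *cell* (b, δ, s) is the range of s ∈ {1, 2, 4, 8} bytes at offset δ in block b. A memory is a finite map from cells to values, together with a counter greater than every block in its domain.

- alloc(M, lo, hi) returns the counter as a new block and increments it. It adds all cells of that block within [lo, hi), with content undef.
- free(M, b) removes the cells of b.
- A load of the quantity κ at ptr(b, δ) requires the cell (b, δ, |κ|) to be present. It returns cast(w, κ), where w is the content of the cell.
- A store has the same requirement. It overwrites the cell, and sets all other cells that overlap it to undef.

The function cast truncates, extends or rounds as κ prescribes, and returns undef on undef and on values of an unsuitable kind. For int32 and float64, it is the identity on values of type int and float respectively.

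### 3.3 Programs and calls

A program consists of global variables, internal and external functions, and an entry point main with signature () → int. We identify a function f with its block, and write τ_f for its result type, counting void as int. The compiler changes only the bodies of internal functions. Thus all symbols keep their blocks, and the initial memory M₀ is unchanged. The cells of M₀ have nonnegative offsets.

Cminor and RTL have the same three kinds of states:

- regular states 𝒮(Σ, f, σ, l, E, M);
- call states 𝒞(Σ, f, v⃗, M);
- return states ℛ(Σ, v, M).

Here l is a program point, σ is the stack block of the activation, and E gives the values of variables. The stack Σ is a list of frames (r, f, σ, l, E), where r is to receive a result. The initial state is 𝒞(ε, main, ε, M₀), and ℛ(ε, int(n), M) is final with code n. The following steps are common to both languages.

- **Entry.** For internal f, the state 𝒞(Σ, f, v⃗, M) steps to the entry point of f, after allocating σ with bounds [0, stacksize). The parameters are bound to v⃗, and the other variables to undef.
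- **External call.** For external f, it steps to ℛ(Σ, v, M) with the corresponding event. The values v⃗ and v must be integers or floats that fit the signature of f. Otherwise v is arbitrary.
- **Call.** A call with destination r and successor l′ steps to 𝒞((r, f, σ, l′, E).Σ, g, v⃗, M). The called value must be ptr(g, 0), where g has the signature written at the call.
- **Tail call.** Under the same condition, a tail call steps to 𝒞(Σ, g, v⃗, free(M, σ)). The deallocation is specified in [15, §4.1], although the rule displayed there omits it.
- **Return.** A return steps to ℛ(Σ, v, free(M, σ)), with v = undef if it has no operand.
- **Resumption.** ℛ((r, f, σ, l, E).Σ, v, M) steps to 𝒮(Σ, f, σ, l, E{r ← v}, M).

## 4 The source language

Cminor expressions are a ::= x | o(a⃗) | a₁ ? a₂ : a₃. They have no side effects, and a conditional evaluates only the selected branch. The parameters and local variables of a function have distinct names.

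A program point is a pair (s, k) of a statement and a continuation k ::= stop | s; k | endblock(k). The entry point is (body, stop). This is the semantics of [15], with its continuations cut at call boundaries to form Σ. The following *administrative* steps change only the point:

| From | To |
|---|---|
| (s₁; s₂, k) | (s₁, s₂; k) |
| (loop s, k) | (s, loop s; k) |
| (block s, k) | (s, endblock(k)) |
| (lbl: s, k) and (skip, s; k) | (s, k) |
| (skip, endblock(k)) and (exit 0, endblock(k)) | (skip, k) |
| (exit n, s; k) and (exit (n+1), endblock(k)) | (exit n, k) |
| (goto lbl, k) | (s, k′), where (lbl: s, k′) is the leftmost occurrence of lbl |

The *occurrences* of a function are the pairs obtained from (body, stop) by descending into substatements. One descends by the first three rows, from (s₁; s₂, k) to (s₂, k), and into a labeled statement or a branch of an `if` without changing k. There is one such pair for each substatement of the body.

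The other statements evaluate their expressions and act as follows.

- An assignment x = a or a store κ[a₁] = a₂ performs its update and goes to (skip, k).
- An `if` goes to the selected branch.
- A `switch` on int(n) goes to (exit tbl(n), k), where tbl is its table of cases.
- Calls, tail calls and returns follow section 3.3. The successor of a call is (skip, k), and its destination may be absent.
- The point (skip, stop) is a return without operand. Returns without operand are allowed only in void functions, and returns with an operand only in the others.

Only finitely many points matter. Take the occurrences, and add (skip, k) and (exit n, k), where k is the continuation of an occurrence and n is at most the largest exit index in the body. This set is closed under all the steps above. Indeed, by induction on the descent, if s; k is the continuation of an occurrence then (s, k) is an occurrence, and if endblock(k) is the continuation of an occurrence then so is k. From now on, "point" means an element of this set.

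## 5 Instruction selection and RTL generation

### 5.1 The intermediate language

We add the following derived operators, each with the meaning of the term it abbreviates:

- immediate forms o(x, n) of the binary integer operators and comparisons, other than remainders, written addiₙ, muliₙ, and so on;
- nand, nor, eqv, andc and orc;
- rolm_{n,m}(x) = rol(x, n) ∧ m, where rol is left rotation;
- addrsymbol(id+δ), and based_{id+δ}(x) = add(addrsymbol(id+δ), x);
- load_κ(am(x⃗)), where the *addressing mode* am is addiₙ, add, addrsymbol, based or addrstack.

An RTL function is a finite graph whose nodes hold the instructions

> nop(l), op(o, r⃗, r, l), store(κ, am, r⃗, r, l), cond(c, r⃗, l₁, l₂),
> call(sig, r₀, r⃗, r, l), tailcall(sig, r₀, r⃗), return, return(r).

The r's are variables, called pseudo-registers, and the l's are successor nodes. An op sets r to o(r⃗), where o is an operator or `move`, which copies any value. A store writes r at address am(r⃗). A cond goes to l₁ or l₂ according as the comparison c yields 1 or 0. In calls, r₀ may be replaced by a symbol. An undefined operation is stuck.

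### 5.2 Code transformation

Instruction selection rewrites expressions by any terminating strategy. It may fold or unfold abbreviations, exchange the operands of a commutative integer operator, evaluate arithmetic on literals where defined, and use these rules:

```
add(addi_n(a), b)                 ⇝ addi_n(add(a, b))
addi_n(addi_m(a))                 ⇝ addi_{n+m}(a)
addi_n(addrsymbol(id+δ))          ⇝ addrsymbol(id+(δ+n))
addi_n(addrstack(δ))              ⇝ addrstack(δ+n)
sub(a, n)                         ⇝ addi_{-n}(a)
muli_m(addi_n(a))                 ⇝ addi_{mn}(muli_m(a))
shl(a, n)                         ⇝ rolm_{n, (-1)<<n}(a)        (0 ≤ n < 32)
shru(a, n)                        ⇝ rolm_{32-n, (-1)>>n}(a)     (0 ≤ n < 32)
and(a, n)                         ⇝ rolm_{0,n}(a)
rolm_{n,m}(rolm_{n',m'}(a))       ⇝ rolm_{n+n', rol(m',n) ∧ m}(a)
or(rolm_{n,m}(a), rolm_{n,m'}(a)) ⇝ rolm_{n, m ∨ m'}(a)
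```

Here `>>` is the logical shift. An address a that does not have the form am(a⃗) is then written addi₀(a).

Next we build the graph. Each variable of the Cminor function is a pseudo-register, and the other pseudo-registers are *temporaries*. The notation ⟨i⟩ creates a new node holding i and returns it. Three functions create the code for expressions and return its first node. The first applicable clause is used.

```
val(x, r, l)           = ⟨op(move, x, r, l)⟩
val(o(a⃗), r, l)        = args(a⃗, r⃗ ↦ op(o, r⃗, r, l))
val(a1?a2:a3, r, l)    = test(a1, val(a2, r, l), val(a3, r, l))

test(n, l, l')         = l if the integer n is nonzero, otherwise l'
test(notbool(a), l, l') = test(a, l', l)
test(a1?a2:a3, l, l')  = test(a1, test(a2, l, l'), test(a3, l, l'))
test(c(a⃗), l, l')      = args(a⃗, r⃗ ↦ cond(c, r⃗, l, l'))    (c a comparison)
test(a, l, l')         = args(a, r ↦ cond(≠0, r, l, l'))
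```

The function args(a⃗, r⃗ ↦ i) takes rⱼ = aⱼ if aⱼ is a variable, and a new temporary rⱼ otherwise. It returns val(a₁, r₁, val(a₂, r₂, … ⟨i⟩)), omitting the aⱼ that are variables.

Finally, every Cminor point p is itself a node. It holds nop(code(p)), where code is defined in figure 1.

| Point p | code(p) |
|---|---|
| administrative step to p′ | p′ |
| (x = a, k) | val(a, x, (skip, k)) |
| (κ[am(a⃗)] = a, k) | args(a⃗ a, r⃗ r ↦ store(κ, am, r⃗, r, (skip, k))) |
| (if a then s₁ else s₂, k) | test(a, (s₁, k), (s₂, k)) |
| (switch a tbl, k) | args(a, r ↦ a binary search on r among the cases, made of cond nodes, which leads from n to (exit tbl(n), k)) |
| (x = a₀(a⃗) : sig, k) | args(a₀ a⃗, r₀ r⃗ ↦ call(sig, r₀, r⃗, x, (skip, k))), with a new temporary if x is absent |
| (tailcall a₀(a⃗) : sig, k) | args(a₀ a⃗, r₀ r⃗ ↦ tailcall(sig, r₀, r⃗)) |
| (return a, k) | args(a, r ↦ return(r)) |
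| (return, k) and (skip, stop) | ⟨return⟩ |
| any other point (necessarily stuck) | p |

*Figure 1. The graph of a Cminor function.*

### 5.3 Semantic preservation

**Lemma 3.** *If a has value v and is rewritten to a′, then a′ has value v.*

*Proof.* Evaluation is compositional, so it suffices to check the rules at the root. Abbreviations, commutation and evaluation are immediate.

A sum is defined exactly when its summands are integers, except for at most one pointer. Its value is then obtained by adding modulo 2³² and keeping the block of that pointer. Hence sums can be regrouped, which proves the first five rules. In the sixth, the product is defined only if a is an integer, and distributivity applies.

A shift is a rotation followed by clearing the bits that wrapped around. A rotation permutes bit positions, so it distributes over ∧. These two facts and the distributivity of ∧ over ∨ prove the last five rules. Finally, addi₀ is the identity on pointers. ∎

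**Lemma 4.** *Let the RTL environment extend a Cminor environment in which a has value v and a⃗ has values v⃗. Then RTL runs silently:*

- *from val(a, r, l) to l, leaving v in r;*
- *from test(a, l, l′) to l if v is true, and to l′ if v is false;*
- *from args(a⃗, r⃗ ↦ i) to ⟨i⟩, leaving v⃗ in r⃗.*

*It writes only the temporaries created by that invocation and, in the first case, r.*

*Proof.* The claim for args follows from the claim for val on the aⱼ. Each rⱼ is either a variable or a temporary created outside the later invocations of val, so those invocations do not overwrite it.

We prove the other two claims by induction on a, treating val before test. Each clause first evaluates operands or a condition, without changing any variable. It then executes the corresponding instruction, or the code of the selected branch. For the last clause of test, the comparison with 0 yields 1 on true values and 0 on false ones. ∎

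**Proposition 5.** *The translation to RTL preserves behaviors outside Wrong.*

*Proof.* Relate two states when they are equal except that each RTL environment extends the corresponding Cminor environment, and an absent destination in a frame is replaced by a temporary. Entry, external call and resumption steps match one for one.

A Cminor step from a point p is matched by the nop at p followed by code(p). By lemmas 3 and 4, this code computes the values that the Cminor step uses. By figure 1, it then performs the same action and has the same successor. Lemma 2 applies, always through case 1. ∎

## 6 Dataflow optimizations

### 6.1 Invariants and replacement

Attach an assertion A(l) about (σ, E, M) to each node of each function. The family A is *inductive* if:

- it holds unconditionally at entry nodes;
- every step of a nop, op, store or cond preserves it;
- for a call at l with destination r and successor l′, if A(l) holds of (σ, E, M), then A(l′) holds of (σ, E{r ← v}, M′) for all v and M′.

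**Lemma 6.** *Let A be inductive. Replace the instruction at each node l by one that makes the same step whenever A(l) holds and the old instruction can step. Then every run of the old program that does not go wrong is a run of the new program.*

*Proof.* By induction along the run, A holds at every regular state. Such a state comes from an entry, from a local step, or from the resumption of a frame pushed at an earlier regular state. These are the three conditions above. Hence every step of the run is also a step of the new program. ∎

### 6.2 Constant propagation

A *constant* is a literal or addrsymbol(id+δ). The analysis assigns to each node a partial map from pseudo-registers to constants. The assertion is that each of these pseudo-registers holds the value of its constant. A node may instead be marked unreachable, with the assertion false, if it is not the entry and all its predecessors are so marked.

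The transfer function of an op substitutes the known constants for its operands and applies the rules of section 5.2. If the result is a constant, it is recorded for the destination. Otherwise the destination is forgotten, as is the destination of a call. We require that the map at the entry is empty, and that the map at each successor is contained in the result of the transfer function. By lemma 3, the assertions are inductive.

The transformation performs the same substitution and rewriting in operations, conditions and addresses, whenever the result is again a single instruction. A cond with a known outcome becomes a nop. A call through a known symbol with offset 0 becomes a direct call. By lemma 3 again, these replacements satisfy lemma 6.

### 6.3 Common subexpression elimination

A *numbering* consists of a partial map φ from pseudo-registers to symbols x, and a set η of equations x = o(x⃗). It asserts that some valuation V of the symbols satisfies η in the current memory, and that E(r) = V(φ(r)) wherever φ is defined.

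The transfer function of op(o, r⃗, r, l) first gives fresh symbols to the operands that have none. It then sets φ(r) to:

- the symbol of the operand, if o is a move;
- x, if η contains an equation x = o(φ(r⃗));
- a fresh x otherwise, adding that equation to η.

A store deletes the equations that involve loads, and a call yields the empty numbering. A node other than the entry that has a single predecessor may receive the result of that predecessor's transfer function. All other nodes receive the empty numbering. This is value numbering over extended basic blocks.

The assertions are inductive. For an op, extend V by giving each fresh symbol the value just read or computed. When an equation is reused, the result is V(x) because o is a function. A store cannot affect the equations that remain.

If η contains φ(r′) = o(φ(r⃗)), the op is replaced by a move from r′. The assertion gives E(r′) = o(E(r⃗)), so lemma 6 applies.

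## 7 The target language

### 7.1 Semantics

A PPC state consists of a memory and values for R0–R31, F0–F31, four condition bits, LR, CTR and PC. The value ptr(f, j) in PC designates instruction j of f. Instructions are silent and deterministic. They have their architectural meaning, expressed through the operations of section 3. An arithmetic instruction yields undef where its operation is undefined. We recall the particular cases.

- R0 reads as zero when it is the base of addi, addis or a memory access.
- Adding hi16(id+δ) with addis, and then lo16(id+δ), adds the address id+δ.
- cmpw, cmplw and fcmpu put the results of <, > and = in three condition bits. The instructions bt and bf branch on a bit, and mfcr, in the abstract form used here, copies one bit to a register.
- A label is an instruction that only advances PC.
- bl and bctrl jump to a symbol or to CTR, and put the return address in LR. The instructions bs, bctr and blr jump to a symbol, to CTR and to LR.
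- allocframe(lo, hi, link) allocates a block σ with bounds [lo, hi), sets R1 to ptr(σ, lo), and stores the old R1 at R1 + link.
- freeframe(link) loads R1 from R1 + link, and frees the block to which R1 pointed.

We reserve R0, R2, R11, R12, F0, F11, F12, F13 and the condition bits as *scratch* registers. The macro-instructions of [15], namely allocframe, freeframe, lfi and the four conversions, may overwrite them. The remaining integer and float registers, except R1, are *allocatable*. Each of these is either caller-save or callee-save.

A signature determines pairwise disjoint argument locations argᵢ of the appropriate types. Each is a caller-save register or a stack cell at a nonnegative offset from R1. A result of type τ is returned in the caller-save register res_τ, which is R3 or F1.

When PC is ptr(f, 0) and f is external, one step reads the arguments from their locations and emits an event as in section 3.3. It puts the result in its register and copies LR to PC. Initially PC = ptr(main, 0), LR = int(0), and the memory is M₀. A state with PC = int(0) and R3 = int(n) is final with code n.

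### 7.2 Code for operators

Write n ≡ 2¹⁶·hi(n) + lo(n), with both halves signed. Let z be the frame size chosen in section 8.1. Figure 2 gives code that computes an operator from registers x, y into a register d. None of x, y, d is R0 or R2, except where the figure says so.

| Operator | Code |
|---|---|
| addiₙ | addis d,x,hi(n); addi d,d,lo(n) (one instruction if a half is zero) |
| integer n | the same, with x = R0 |
| addrstack(δ) | the same, with x = R1 and n = δ + z |
| based, addrsymbol | the same two instructions with hi16 and lo16, and x = R0 for addrsymbol |
| add, sub, mul, div, divu | add, subfc, mullw, divw, divwu |
| mod, modu | divw or divwu R2,x,y; mullw R2,R2,y; subfc d,R2,x |
| and, or, xor, nand, nor, eqv, andc, orc | the instructions of these names |
| shl, shr, shru | slw, sraw, srw |
| negint; notint | subfic d,x,0; nor d,x,x |
| cast8s, cast16s | extsb, extsh |
| rolm; cast8u, cast16u (masks 255, 65535) | rlwinm, followed by an immediate "and" if the mask is not encodable |
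| other immediate forms | an immediate instruction if one fits; otherwise load n into R2 and use the register form |
| float literal, negf, absf, singleoffloat | lfi, fneg, fabs, frsp |
| addf, subf, mulf, divf | fadd, fsub, fmul, fdiv |
| intoffloat, intuoffloat, floatofint, floatofintu | fcti, fctiu, ictf, iuctf |
| cmp, cmpu, cmpf; notbool (comparison = 0) | the test below; mfcr d; xori d,d,1 if the test is negated |
| loads | lbz (followed by extsb if signed), lhz, lha, lwz, lfs, lfd |

*Figure 2. Code for operators. The instruction subfc d,u,w computes w − u.*

The *test* for a comparison is cmpw, cmplw or fcmpu, with immediates treated as in the figure. It provides a bit for <, > and =. The comparison ≠ is the negation of =. For integers and pointers, ≥ and ≤ are the negations of < and >. For floats, they are obtained by a cror of > or < with =.

Stores use stb, sth, stw, stfs and stfd, and the stored register may be R0. A memory access with mode add uses the indexed form of the instruction. Any other mode is a base plus a constant, as in the first four rows. The high half is added into R2, and the low half is the displacement. If an integer high half is zero, the base is used directly.

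**Lemma 7.** *Assume R1 = ptr(σ, −z). If an operator has value v on the operand registers and the current memory, its code sets d to v. A defined store performs that store. The test for a defined comparison leaves its result, or the negation as indicated, in the designated bit. Nothing else changes, except PC and scratch registers.*

*Proof.* For a single instruction, this is its meaning. The sequences that split a constant are correct by the definition of the two halves. For addrstack, we also use −z + (δ + z) = δ. The code for remainders is their definition. The two-part code for rolm rotates with the full mask and then applies the required one. Sign-extending an unsigned byte load gives the signed byte load. The identities used by tests hold wherever the comparison is defined, including on NaNs in the float case. Finally, d is written only after all operands have been read, so it may coincide with one of them. ∎

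## 8 From RTL to PowerPC

### 8.1 Allocation and layout

For each RTL function f, the compiler chooses the following data.

**Types.** Each pseudo-register has type int or float, consistently with the operators, moves, stores and signatures in which it appears. Parameters have the types in the signature of f. Returned pseudo-registers and the results of tail calls have type τ_f.

**Liveness.** Each node has sets In(l) and Out(l), with In(l′) ⊆ Out(l) for each successor l′. An op is *dead* if its destination is not in Out(l). The set In(l) contains Out(l) minus the destination, if any. It also contains the operands, unless the instruction is dead.

**Allocation.** A map Φ sends each pseudo-register to an allocatable register or a local stack slot of its type. It satisfies three conditions.

- (A1) If the instruction at l has destination r and is not dead, then Φ(r) ≠ Φ(r′) for every r′ ∈ Out(l) ∖ {r}, except possibly the source of a move.
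- (A2) At a call with destination r, no element of Out(l) ∖ {r} is in a caller-save register.
- (A3) The parameters in In(entry) have distinct locations.

**Tunneling and order.** A node is *idle* if it holds a nop, a dead op, or a move whose two locations coincide. For each l, the node D(l) is reached from l by passing through zero or more idle nodes. A list of nodes without repetition contains D(entry), and contains D(l′) for every successor l′ of a listed node.

**Frame.** Let K consist of R1, LR and the callee-save registers. A frame of z bytes contains, disjointly, the local slots, an area for the stack arguments of the calls made by f, and some save slots. There is a save slot home(u) for u = R1, for u = LR, and for each callee-save u in the range of Φ. For the other u ∈ K, we set home(u) = u. The slot home(R1) is the *link*. In an activation with stack block σ, the frame occupies offsets [−z, 0) of σ, below the Cminor stack data.

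These conditions, and those of section 6, are decidable, and Comp checks them. The usual algorithms provide solutions: unification for types, fixed-point iteration [11] for the analyses, and graph coloring [5, 10] for Φ. For D, one follows idle nodes until a non-idle node or a repetition is reached. The conditions other than typing can always be met, for instance by declaring everything live and giving every pseudo-register its own slot.

Comp rejects ill-formed programs, ill-typed code, frames larger than 2³¹ bytes, and functions of 2³¹ or more instructions. It also rejects tail calls with stack arguments. That restriction is implicit in [15], whose Linear rule for tail calls discards the outgoing slots.

### 8.2 Moves

A *place* is a register or a memory cell of size 4 or 8. Float registers and cells of size 8 have type float, and the other places have type int. In a machine state Y, let **Y[p]** be the content of p if that content has the type of p, and undef otherwise. For a cell, this is exactly what an int32 or float64 load returns. With this way of reading, copying between places of the same type is exact, whatever they contain.

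The copy p ← q is implemented as follows.

- Between registers, it is mr, fmr, mflr, mtlr or mtctr.
- Between a slot and an integer or float register, it is a load or store based on R1.
- An incoming stack argument is read by loading the link into R2 and using R2 as the base.
- The remaining cases are two such copies, through R0 or F0.

The resulting state Y′ satisfies Y′[p] = Y[q]. Apart from PC, p and the cells overlapping p, only R2 and the intermediary register can change.

**Lemma 8.** *Consider copies pᵢ ← qᵢ with distinct destinations. Assume that their places are pairwise equal or disjoint, and that none is a scratch register, R1 or the link. There is code, written par(pᵢ ← qᵢ), that achieves Y′[pᵢ] = Y[qᵢ] for all i. It writes only the destinations, scratch registers and PC.*

*Proof.* Discard the copies p ← p. If some pending destination is not a pending source, emit its copy and remove it.

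Otherwise, the n pending destinations are distinct and all occur among at most n sources. The two sets therefore coincide, and no source is a scratch register. Copy one source to R11 or F11, according to its type, and substitute that register for it among the sources. The first case now applies.

Thus the process terminates. Each step preserves the property that performing the pending copies simultaneously would give the required result. ∎

### 8.3 Code transformation

The code of f is a prologue followed by the listed nodes in order. Each node is emitted as its label followed by the body shown in figure 3. We use three abbreviations.

- **jump(l)** branches to the label of D(l). It is empty if that label comes next.
- **reload** copies the i-th operand, if it is in a slot, to the i-th of R11, R12, R0, or of F11, F12, F0. A third operand occurs only as the value of a store, so R0 is used as section 7.2 permits.
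- **leave(mv)** is par(mv, and u ← home(u) for u ∈ K ∖ {R1}), followed by freeframe(link).

| RTL | PPC |
|---|---|
| prologue | allocframe(−z, stacksize, link); par(home(u) ← u for u ∈ K ∖ {R1}, and Φ(xᵢ) ← argᵢ for parameters xᵢ ∈ In(entry)); jump(entry) |
| idle, with successor l′ | jump(l′) |
| other op(move, r′, r, l′) | Φ(r) ← Φ(r′); jump(l′) |
| other op(o, r⃗, r, l′) | reload; code for o into Φ(r), or into R11 or F11 followed by a copy if Φ(r) is a slot; jump(l′) |
| store(κ, am, r⃗, r, l′) | reload; code for the store; jump(l′) |
| cond(c, r⃗, l₁, l₂) | reload; test; bt or bf to D(l₁) if c holds; jump(l₂) (or symmetrically) |
| call(sig, r₀, r⃗, r, l′) | par(argᵢ ← Φ(rᵢ), CTR ← Φ(r₀)); bctrl; Φ(r) ← res; jump(l′) |
| tailcall(sig, r₀, r⃗) | leave(argᵢ ← Φ(rᵢ), CTR ← Φ(r₀)); bctr |
| return(r) | leave(res ← Φ(r)); blr |

*Figure 3. Generated code. Calls to a symbol omit CTR and use bl or bs. A return without operand omits the copy to res.*

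Each par satisfies the hypotheses of lemma 8, by the disjointness of the frame layout and of the argument locations. For the prologue we also use (A3), and the fact that incoming stack arguments lie outside the new block.

### 8.4 The invariant

A cell (b, δ, s) is *public* if δ ≥ 0, and *private* if δ + s ≤ 0. A public cell never overlaps a private one. Slots are private.

For a source memory M and a machine state Y, write **M ⊑ Y** if the two counters agree, and every cell of M is public and present in Y, with its content in M ≤ its content in Y.

**Lemma 9.** *Assume M ⊑ Y.*

1. *A load that gives v in M gives some w ≥ v in Y.*
2. *If a store of v succeeds in M, the same store of any w ≥ v succeeds in Y. The pair of stores preserves ⊑ and changes no private cell.*
3. *A store to a private cell of Y preserves ⊑.*
4. *Allocating [0, h) in M and [−z, h) in Y gives the same block and preserves ⊑. Freeing the same block on both sides preserves ⊑.*

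*Proof.* Each claim is checked cell by cell. The first uses the monotonicity of cast. In the second, the same overlapping cells become undef on both sides. The second and third use the fact that public and private cells do not overlap. The fourth uses the equality of the counters. ∎

In the following definitions, X is the machine state in which the current function was entered.

Y **keeps** X if every private cell of X is present in Y with the same content. This relation is transitive.

Y is **inside** (f, σ, X) if:

- (I1) Y[R1] = ptr(σ, −z), all cells of the frame are present in Y, and X has no cell in σ;
- (I2) Y keeps X;
- (I3) Y[home(u)] = X[u] for all u ∈ K.

This property survives writes to PC, LR, CTR, scratch and caller-save registers, the locations Φ(r), the outgoing area and public cells. None of these is R1, or overlaps a home or a private cell of X.

Y **holds** E on a set L if E(r) ≤ Y[Φ(r)] for all r ∈ L.

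Y **answers** (X, τ) with (v, M) if:

- Y keeps X, and Y[u] = X[u] for u ∈ K ∖ {LR};
- Y[PC] = X[LR];
- v ≤ Y[res_τ] and M ⊑ Y.

We now define, by induction on the length of Σ, when Σ *awaits* (X, τ), together with the relation ∼ₙ on regular states with stack Σ.

- The empty stack **awaits** (X, τ) if τ = int and X[LR] = int(0).
- The stack (r, f, σ, l, E).Σ **awaits** (X, τ) if every Y that answers (X, τ) with some (v, M) reaches, in one or more silent steps, a state Y′ such that 𝒮(Σ, f, σ, l, E{r ← v}, M) ∼ Y′.
- Y is **ready** for 𝒮(Σ, f, σ, l, E, M) if M ⊑ Y, Y holds E on In(l), and there is an X such that Y is inside (f, σ, X) and Σ awaits (X, τ_f).
- A regular state at node l is related to Y by **∼ₙ** if Y is ready for it, and PC is just after the label of a listed node reached from l by passing through n idle nodes.

The other two kinds of states are related by ∼₀.

- 𝒞(Σ, g, v⃗, M) ∼₀ X if X[PC] = ptr(g, 0), M ⊑ X, Σ awaits (X, τ_g), and each argᵢ is a register or a private cell of X with vᵢ ≤ X[argᵢ].
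- ℛ(Σ, v, M) ∼₀ Y if Y answers with (v, M) some (X, τ) that Σ awaits.

The assertion "Σ awaits (X, τ)" does not mention the current machine state. It is all that we record about the callers.

### 8.5 Semantic preservation

Three observations cover the recurring parts of the argument.

**(J) Jumps.** Suppose that Y is ready for a state at l, that D(l) is listed, and that Y executes jump(l) or takes a branch to D(l). It executes at least one instruction, a branch or a label, and changes only PC. It arrives at a state related to the source state.

**(W) Writes.** Let a non-idle instruction at l have destination r, and let Y hold E on Out(l) ∖ {r}. Suppose that code writes only Φ(r), scratch registers and PC, and achieves v ≤ Y′[Φ(r)]. Then Y′ holds E{r ← v} on Out(l). This is (A1). Its exception does not arise, because a non-idle move has two different locations.

**(L) Leaving.** Let Y be inside (f, σ, X), with M ⊑ Y. Then leave(mv) performs the copies mv and reaches a state Y′ such that

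> Y′ keeps X, Y′[u] = X[u] for all u ∈ K, and free(M, σ) ⊑ Y′.

Indeed, the parallel move writes only registers. By (I3), it restores K ∖ {R1}, and freeframe restores R1. Freeing σ removes no cell of X, by (I1). The last claim is lemma 9(4).

**Proposition 10.** *The translation from RTL to PPC preserves behaviors outside Wrong.*

*Proof.* We apply lemma 2. The initial states are related, since LR = int(0) and M₀ has only public cells. If ℛ(ε, int(n), M) ∼ Y, then Y[PC] = int(0) and Y[R3] = int(n), so Y is final with code n.

Now let S ∼ₙ Y, and let S step to S′. If S is regular, let X be the entry state provided by readiness. Copies to slots preserve ⊑ by lemma 9(3), and we use this without further mention.

*Idle instruction.* We claim that Y itself is ready for S′. A nop or dead op changes no pseudo-register of Out(l). For a move from r′ to r that is not dead, E(r′) ≤ Y[Φ(r′)] = Y[Φ(r)], and no other pseudo-register changes. This proves the claim. If n > 0, then S′ ∼ₙ₋₁ Y. If n = 0, apply (J).

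In all other cases with S regular, n = 0, so Y is at the body of the current node.

*Move.* The copy gives E(r′) ≤ Y′[Φ(r)]. Apply (W) and (J).

*Operator.* The operands are in In(l). They are not undef, because the source step is defined. Their locations therefore contain exactly their values, and so do the operand registers after reloading. By lemmas 7 and 9(1), the code computes some w ≥ v, where v is the source result. The value w has the result type of the operator, which is the type of Φ(r). Hence v ≤ Y′[Φ(r)]. Apply (W) and (J).

*Store.* In the same way, the address is exact, and the stored register contains some w ≥ E(r). By lemmas 7 and 9(2), the store succeeds, preserves ⊑, and affects no slot or other private cell. The new state is ready for S′. Apply (J).

*Condition.* The operands are exact, so lemma 7 selects the same successor as the source. Apply (J).

*Call.* Let X′ be the state just after the branch to the callee g. By lemma 8, X′[PC] = ptr(g, 0) and vᵢ ≤ X′[argᵢ]. The stack arguments lie in the frame of σ, so they are private cells of X′. Moreover M ⊑ X′, and X′ is inside (f, σ, X).

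Let L = Out(l) ∖ {r}. By (A2), the locations of L are local slots or callee-save registers. The moves did not write them, so X′ holds E on L.

It remains to show that the extended stack awaits (X′, τ_g). Let Y′ answer (X′, τ_g) with (v, M′). Consider the places of the current state on which (I1)–(I3) depend, together with the locations of L. Each is R1, a callee-save register, or a private cell of X′. These places have the same values in Y′ as in X′. Hence Y′ is inside (f, σ, X) and holds E on L.

Also M′ ⊑ Y′, and Y′[PC] = X′[LR] is the address following the branch. The code there copies res to Φ(r) and jumps. By (W) and (J), it reaches a state related to the resumed source state, as required.

*Return.* By (L), the state after blr answers (X, τ_f) with (v, free(M, σ)). Since Σ awaits (X, τ_f), this state is related to S′.

*Tail call.* Let X′ be the state after the branch to g. By (L), the arguments are in their registers and free(M, σ) ⊑ X′. Furthermore, X′ keeps X and agrees with X on all of K, including LR. So every answer to (X′, τ_g) is an answer to (X, τ_g). Since τ_g = τ_f, the stack Σ awaits (X′, τ_g). Thus S′ ∼₀ X′.

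*Entry.* Here S is a call state for an internal function f, and we take X = Y. By lemma 9(4), allocframe creates the same new block σ as the source and preserves ⊑. It establishes (I1), and (I3) for R1. The parallel move establishes the rest of (I3), and places the live parameters. All memory writes are in σ, so (I2) holds. The other pseudo-registers are undef, so the state holds the new environment on In(entry). It is therefore ready for S′. Apply (J).

*External call.* Again take X = Y. The arguments are not undef, so their locations contain exactly their values. The machine can emit the same event, with the same result v. It changes only PC and the result register, so the new state answers (X, τ_g) with (v, M).

*Resumption.* The required steps exist by the definition of "awaits". ∎

*Proof of theorem 1.* Apply proposition 5, then lemma 6 for each of the two optimizations, then proposition 10. ∎

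The form needed for source-level verification follows. No assumption on the environment is required.

**Corollary 11.** *Let Comp(P) = OK(P′), and assume that no run of P goes wrong. Then every behavior of P′ is a behavior of P. In particular, P′ satisfies every specification of behaviors that P satisfies.*

*Proof.* Let ρ be a run of P′. Choose a run of P whose i-th external call returns the result of the i-th event of ρ, whenever that result exists and has the required type. Theorem 1 gives a run ρ′ of P′ with the same behavior.

We show by induction that ρ and ρ′ coincide. From a common state, both runs continue or both stop, since they are maximal. The step is determined unless it is an external call, say the i-th. In that case, the two results have the same type. So the run of P used the result from ρ, and so does ρ′. ∎

## 9 Discussion

**What has disappeared.** The proof in [15] passes through Linear, whose semantics restores callee-save registers automatically, and through two semantics for Mach, which consult an oracle for return addresses. These devices carry guarantees from one pass to the next. Here the guarantees are stated once, on machine states, in the definition of "answers". A return address is simply the value found in LR.

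The proof never inspects a frame below the current one. Separation between program data and compiler data is the sign of an offset. The convention Y[p] replaces the type preservation theorem for Mach.

**Other tables and targets.** Lemmas 3, 7 and 8 are the only properties used of the rewriting rules, operator sequences and move sequences. Further rules or better sequences can be added by checking the corresponding lemma.

**Limits.** As in [15], memory is unbounded, programs are compiled whole, and the target is assembly language with macro-instructions. An optimization that moves code across node boundaries after allocation would need a separate argument. The comparison in the introduction counts definitions and proof obligations. We make no claim about the size of a mechanized version.

## 10 Related work

The closest work is Leroy's [15]. The theorem, the languages, the optimizations and most conditions of section 8.1 come from it. So do the order ≤, the placement of frames at negative offsets, and the checking of heuristic results after the fact.

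Rideau and Leroy [17] validate register allocation and spilling together, which lets later versions of Compcert merge those passes. Those versions still have separate semantics for CminorSel, RTL, LTL, Linear and Mach. The recent Lean port [19] reconstructs the same sequence of languages and proofs. VESSACC [6] replaces the stages before RTL by an SSA form, and reuses the later ones for scalar code.

Direct proofs down to machine code are known in more restricted settings. The Verisoft compiler [14] does not optimize. The Bedrock2 compiler [7] goes to RISC-V from a flattened structured language without goto or function pointers, and describes frames in separation logic.

Our "awaits" is a relational adaptation of an idea from program logics for assembly code. It is closest to the well-formed stacks of Feng et al. [8], which are defined by induction on depth from a guarantee relating a state to the state at return. Benton and Hur [4] also describe low-level continuations by their behavior. Koenig and Shao [12] express calling conventions as relations on calls and their answers, while retaining Compcert's passes. Wang, Wilke and Shao [20] distinguish public from private stack data. Our contribution is to use such a contract to verify the whole lower half of the back-end in one step.

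The continuation semantics of Cminor is due to Appel and Blazy [2]. Deriving a control-flow graph from an operational semantics is studied in [3, 9, 13]. Treating callee-save registers as values to be moved is a textbook technique [1]. The algorithm of lemma 8 is folklore, and a version of it is verified in [16]. The argument of corollary 11 is the one from receptiveness and determinacy used in [18].

## 11 Conclusions

Semantic preservation for an optimizing back-end from Cminor to PowerPC follows from two simulations and one replacement lemma. The passes remain a good way to organize the compiler, but the proof does not need a semantics after each of them. Once callers are described by the answer they await, register allocation, calling conventions and frame layout fit in one invariant about the current activation.
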